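# LP-trees for any number of sources, and all embeddings of a level graph in linear time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brückner and Rutter showed that the level-planar embeddings of a biconnected level graph with a single source are represented by an SPQR-like tree, the LP-tree, which can be computed in linear time. We prove the same theorem for any number of sources. We also drop biconnectivity: for every level graph we compute in linear time an exact description of all its embeddings by independent choices. This gives a product formula for their number and a near-linear algorithm for embedding under left-to-right constraints.

## 1. Introduction

A *level graph* is a simple digraph $G$ on $n$ vertices with a map $\ell:V\to\{1,\dots,n\}$ such that $\ell(u)<\ell(v)$ for every edge $uv$. A *level-planar drawing* puts each vertex $v$ at height $\ell(v)$ and draws the edges as non-crossing $y$-monotone curves. We assume $O(n)$ edges, since otherwise $G$ is not planar. Running times are for the word RAM.

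Each vertex has two *fans*: its incoming edges and its outgoing edges. A *level embedding* is the family of left-to-right orders of all fans in some level-planar drawing. It determines the cyclic order of the edges at each vertex. We call these cyclic orders a *level-planar rotation system*.

A *split* of a biconnected multigraph partitions its edges into two sets, each of size at least two, that share exactly two vertices, the *poles*. Adding a virtual edge between the poles to each side gives two biconnected *skeletons*. Repeated splitting gives a *decomposition tree*. Rotation systems of its skeletons glue to a rotation system of the graph. An *LP-tree* [2] is a decomposition tree with three types of skeletons:

- **S:** a cycle, with no choice.
- **P:** at least three parallel edges, which may be put in any cyclic order.
- **R:** a biconnected graph with a reference planar rotation system, which may be kept or mirrored.

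The tree *represents* the rotation systems obtained by making these choices independently. We omit the trivial nodes for single edges.

### Previous results

One level-planar drawing of an arbitrary level graph can be found in linear time [11, 12]. To my knowledge, the best result on representing all embeddings is that of Brückner and Rutter [2]: a **biconnected single-source** level-planar graph has an LP-tree, computable in linear time. Fink, Pfretzschner, Rutter and Sieper [6], referring to [2], consider it "unlikely that this concept can be extended to multiple sources". The satisfiability formulation of Randerath et al. [13] applies to all level graphs, but its choices are not independent, and making them greedily can fail [7].

*Constrained level planarity* asks for a drawing that obeys $c$ conditions "$u$ is left of $v$", each for two vertices on the same level. It is NP-complete in general. For single-source graphs with $k$ levels, the known bound is $O(n+kc)$, which is quadratic in the worst case [3]. Linear time is known if the graph is also biconnected [2].

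### New results

**Theorem 1.** *Every biconnected level-planar graph, with any number of sources, has an LP-tree that represents exactly its level-planar rotation systems. The tree has size $O(n)$ and can be computed in $O(n)$ time.*

*More generally, let $B$ be a block with at least three vertices of any level-planar graph $G$. An LP-tree representing exactly the restrictions to $B$ of the level-planar rotation systems of $G$ can be computed in $O(n)$ time.*

This contains the main theorem of [2]. There, an edge $st$ from the unique lowest to the unique highest vertex is kept on the outer face. This loses no rotation system, because the part of a drawing left of $st$ can be moved to the far right. The vertex "demands" of [2] amount to pendant edges, so the block version covers them.

To describe whole graphs with cutvertices we use two kinds of *variables*: bits, and permutation variables ranging over the orders of $k\ge3$ symbols. A *literal* is a bit or its negation. A *program* for a fan starts with an empty list of items and ends with a list of the fan's edges. It is a fixed sequence of instructions of three kinds:

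- **insert** $x$: put a new item $x$ at any of the $p+1$ positions, where $p$ is the current length.
- **push** $x$: put a new item $x$ at the left or right end, according to a specified literal.
- **expand** $y$ into $x_1,\dots,x_k$: replace $y$ by these items, ordered by a specified literal if $k=2$ and by a specified permutation variable if $k\ge3$.

Programs may share variables. The length $p$ at an instruction does not depend on any choice.

**Theorem 2.** *For an arbitrary level graph one can, in $O(n)$ time, either report that it is not level planar, or compute one program per fan, of total size $O(n)$, with the following property. Running the programs is a bijection from the choices of variable values and insertion positions onto the level embeddings.*

So the number of level embeddings is
$$2^{\#\text{bits}}\prod_{\text{permutation variables}}k!\prod_{\text{inserts}}(p+1),$$
and independent uniform choices give a uniformly random level embedding.

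**Theorem 3.** *Given any level graph and $c$ conditions "$e$ is left of $f$", each for two edges of one fan, one can find a level embedding obeying them, or report that none exists, in $O((n+c)\log n)$ time. Constrained level planarity for all single-source graphs can be solved in the same time.*

This does not conflict with the NP-completeness above. With several sources, a level embedding need not determine the order of the vertices on a level.

**Method and credit.** We sweep the graph with PQ-trees [1], following Di Battista and Nardelli [5]. Recording the depth of gaps goes back to Heath and Pemmaraju [10], and merging components in order of their lowest level to Jünger, Leipert and Mutzel [12]. We prove the facts about the sweep that we need. Two steps are new. First, the sweep can retain every choice as an independent variable (Sections 3 and 4). Second, when a variable leaves the sweep, the part of the graph it controls is attached to the rest in at most two places (Section 5).

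## 2. The sweep

As in [8], replace each vertex $v$ by a copy $v^-$ with its incoming edges, a copy $v^+$ with its outgoing edges, and a *stem* $v^-v^+$. Number the copies $1,\dots,2n$ by level, and within a level put all lower copies first. Call the copies *events*, and place event $t$ at height $t$.

This does not change the level embeddings. In either graph, a drawing amounts to an order, for each original level, of its vertices (or stems) and the edges passing it. The only requirement is that replacing the vertices of one level by their ordered out-fans gives the same sequence as replacing those of the next level by their ordered in-fans.

An event $v^-$ is a *birth* if its fan is empty and a *join* otherwise. An event $v^+$ is a *death* if its fan is empty and a *fork* otherwise. Edges and stems are *strands*.

The *partial graph* after event $t$ consists of the events $1,\dots,t$ and the strands starting at them, cut off at the *top line* $y=t+\frac12$. The strands that are cut are *active*. For a component $C$ of the partial graph, $\beta(C)$ denotes its first event, which is a birth.

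### Words

Fix orders for the fans of the events $1,\dots,t$. Each component with active strands gets a *word*
$$w=0\;a_1\;d_1\;a_2\;\cdots\;d_{k-1}\;a_k\;0,$$
where the $a_j$ are its active strands. The places occupied by numbers are *gaps*, and the number in a gap is its *floor*. Write $w^\circ$ for $w$ without the two outer zeros. Words are defined event by event, with $z$ the stem at the event.

- **Birth.** The word is $0\,z\,0$.
- **Fork** at height $t$, with ordered fan $e_1,\dots,e_k$. Replace $z$ by $e_1\,t\,e_2\cdots t\,e_k$.
- **Death.** Replace $d\,z\,d'$ by $\min(d,d')$.
- **Join** with fan $S$. Let $C_1,\dots,C_r$ be the components meeting $S$, with words $w_i$ and first events $\beta_1<\dots<\beta_r$. Put $W_1=w_1$. For $i\ge2$, obtain $W_i$ by choosing a gap of $W_{i-1}$ with floor $d<\beta_i$ and replacing it by $d\,w_i^\circ\,d$. The choices are *valid* if $S$ is an interval of $W_r$. The join *succeeds* if some valid choices put $S$ in its prescribed order. The new word is then $W_r$ with this interval contracted to $z$.

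Inner floors of the word of $C$ are heights of forks of $C$. So they exceed $\beta(C)$, and no floor is the height of a birth.

At a join, let $S_i$ be the part of $S$ in $C_i$, and let $S_{\le i}=S_1\cup\dots\cup S_i$. Call $C_i$ *pendant* if all its active strands lie in $S$. Let $\bar w_i$ be $w_i$ with $S_i$ contracted to a letter $z_i$. Let $\bar W_i$ be $W_i$ with $S_{\le i}$ contracted to $z$.

**Lemma 4.** *The choices are valid if and only if every $S_i$ is an interval of $w_i$ and the following holds for each $i\ge2$.*

*(a) If $C_i$ is pendant, the chosen gap is next to a strand of $S_{\le i-1}$. Then $\bar W_i=\bar W_{i-1}$.*

*(b) If $C_i$ is not pendant, either $z_i$ is first in $\bar w_i$ and the chosen gap is the one just right of $z$ in $\bar W_{i-1}$, or $z_i$ is last and the gap is the one just left of $z$. Then $\bar W_i$ arises from $\bar W_{i-1}$ by substituting $\bar w_i^\circ$ for $z$ and renaming $z_i$ to $z$.*

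*Different valid choices give different orders of $S$, but the same new word. For $i\ge3$, a gap as in (a) with floor below $\beta_i$ always exists.*

*Proof.* Deleting strands preserves intervals. So validity means that every $S_{\le i}$ is an interval of $W_i$, and it implies that every $S_i$ is an interval of $w_i$. To extend the interval $S_{\le i-1}$, the word $w_i^\circ$ must be placed next to one of its strands. If $w_i^\circ$ contains a strand outside $S$, it must be placed at an end of the interval, with $S_i$ facing the interval. These conditions are also sufficient, and the formulas for $\bar W_i$ follow.

Only (a) leaves any freedom. It does not affect $\bar W_i$, and different gaps give different orders of $S_{\le i}$. Finally, inserting $w_2^\circ$ leaves a gap of floor below $\beta_2$ between two strands of $S$, and later insertions keep such a gap. ∎

**Lemma 5.** *The partial graph has a drawing with the fixed fan orders if and only if all its joins succeed. In that case each component $C$ with active strands satisfies:*

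1. *In every such drawing, its active strands appear in the order of its word.*
2. *The two strands next to an inner gap of floor $d$ are connected by a path in $C$ that does not go below height $d$.*
3. *Some such drawing of $C$ admits pairwise disjoint* channels, *one per gap. A channel for a gap of floor $d$ is a monotone curve that avoids the drawing and descends from that gap on the top line to height $d+\frac12$.*

*Proof.* Use induction on $t$. Different components can be drawn side by side.

A birth, fork or death can be appended to any drawing and preserves (1). Old paths and channels are prolonged. A new gap of a fork gets the path through the fork and a one-point channel. At a death, concatenate the two paths if both gaps are inner, and keep the channel with the smaller floor.

Now consider a join, and suppose a drawing exists. Look at the top line just before the join. Suppose a strand of $C_i$ lies between two strands of another component, and these are connected by a path not going below height $d$. The path and a segment of the top line form a closed curve enclosing $C_i$. Hence $\beta_i>d$.

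This observation has two consequences. First, no strand of $C_j$ with $j<i$ lies between two strands of $C_i$. So the strands of $C_i$ occupy one gap in the order of the strands of $C_1,\dots,C_{i-1}$, which inductively is that of $W_{i-1}$. Second, if this gap has floor $d>0$, it lies within an inner gap of floor $d$ of some $w_j$, so $d<\beta_i$ by (2). The drawing thus gives choices as in the definition. They put $S$ in an interval in the prescribed order. So the join succeeds and (1) holds.

Conversely, suppose the join succeeds. Start with the drawing of $C_1$ from (3). For $i=2,\dots,r$, the channel of the chosen gap reaches below $\beta_i$. Compress the drawing of $C_i$ and its inner channels horizontally into a thin strip around this channel. The two sides of the strip serve as channels for the two copies of the gap. Finally let the strands of $S$ meet, and discard the channels between them. This gives a drawing with (3).

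Property (2) holds for each $\bar w_i$, because $z$ is connected to all strands of $S$ through the join. A substitution as in Lemma 4(b) changes the neighbours of just one gap, the chosen one, where $z$ is replaced by a strand of $C_i$. If this gap is inner, prolong its path through $C_i$, which lies entirely above its floor. ∎

## 3. Trees that keep every choice

For each component with active strands we maintain a rooted tree whose leaves are those strands. Inner nodes have at least two children and are of three types.

- A **P-node** has one floor, and its children may be ordered arbitrarily. It belongs to an out-fan whose program is being written from the end towards the beginning. Its children stand for the items that the written part expects as input. A node that replaces a child inherits its item.
- A **Q-node** has a fixed sequence of children, and a literal says in which direction it is read. Consecutive children are joined by a *link*, and each link has a floor.
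- A **Π-node** has one floor and $k\ge3$ children, ordered by a permutation variable. Such nodes exist only during a join.

An *arrangement* orders the children of every node in a permitted way. It gives a word. The gap between two consecutive leaves *belongs* to their lowest common ancestor, and has the floor of that node or of the relevant link. A node is *bounded* by the two gaps at the ends of its interval of leaves. The gaps between its leaves are *inside* it.

We also record equations between literals. A *state* consists of:

- values, satisfying the equations, for all variables created so far;
- a position for each insert written so far;
- an order of the children of each P-node.

A state determines an arrangement and, by running the programs, orders of all processed fans. Between events we maintain three invariants.

- **(A)** This is a bijection from the states onto the fan orders realizable in the partial graph. In each state, the word of each tree is the word of its component.
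- **(B)** The equations are consistent and do not connect the bits of distinct Q-nodes. So every arrangement occurs in some state.
- **(C)** In every arrangement, each gap bounding a node has floor at most that of each gap inside it.

### Elementary operations

**Group** $k\ge2$ children of a P-node $Y$. Put them below a new child of $Y$, with the floor of $Y$ and a fresh variable. The new child is a Q-node if $k=2$ and a Π-node otherwise. Prepend the corresponding expand to the program of $Y$.

**Peel** a child $X$ of a P-node $Y$. Remove $X$ from $Y$. Put in the place of $Y$ a new Q-node with children $X$ and $Y$, the floor of $Y$, and a fresh bit. Prepend the corresponding push.

**Flatten** a Q-node $X$ whose parent is a Q-node. Replace $X$ by its sequence of children and links, in a specified direction. Record the equation between the two literals that expresses this direction.

Whenever a node is left with one child, we **suppress** it. If it is a P-node, we finish its program by prepending the insert of its last item into the empty list.

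The states after group, peel or flatten correspond bijectively to the old states in which, respectively, the grouped children are consecutive, $X$ is first or last, or $X$ has the specified direction. Corresponding states have the same fan orders and words. Invariant (B) is preserved, since flattening connects the bits of two nodes that become one.

Invariant (C) is preserved too. Only a new interval of children of a P-node $Y$ needs checking. Its bounding gaps belong to $Y$ or bound $Y$, so their floors are at most that of $Y$. Each child of $Y$ is bounded by a gap belonging to $Y$. So all floors inside the interval are at least that of $Y$.

### Reduction

We use the reduction of Booth and Lueker [1]. Given a set $S$ of leaves, call a node *full* if all its leaves are in $S$, and *partial* if some but not all are. The *top* is the lowest common ancestor of $S$.

The reduction keeps exactly the leaf orders in which $S$ is an interval, or reports that there are none. It takes time $O(|S|+q)$, where $q$ is the number of partial nodes below the top. Afterwards $S$ is the leaf set of a *row* $X_1,\dots,X_k$. This is either one node, or $k\ge2$ consecutive children of a Q-node that also has other children.

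The templates of [1] are compositions of our operations. They process the partial nodes bottom-up, ending at the top.

- At a P-node, group the full children if there are several. Then combine the full child and the partial children, two at a time, by grouping and flattening the partial ones, so that the full leaves become consecutive. If the node is below the top and other children remain, peel the combined child, and flatten it if it is partial, with its full end outward.
- At a Q-node, flatten the partial children so that the full leaves are consecutive and, below the top, lie at one end.

We perform the reduction in this way, so it restricts the states exactly.

### Exposure

Fix the height $\beta$ of a birth. Call a floor *deep* if it is below $\beta$, and *shallow* otherwise. The floors *adjacent* to a node are the floor of its parent if that is a P-node, or the floors of its one or two links if the parent is a Q-node. The root has none.

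To *expose* a leaf $z$ for $\beta$, set $X=z$ and proceed as follows.

1. If all floors adjacent to $X$ are deep, stop.
2. If the parent of $X$ is a P-node, peel $X$. Now the parent $Y$ of $X$ is a Q-node and $X$ has a shallow link. If it has two, reject.
3. If $X\ne z$, flatten $X$ with $z$ at the end away from that link.
4. If $z$ is an end child of $Y$, set $X=Y$ and go to 1. Otherwise stop.

**Lemma 6.** *Exposure keeps exactly the states in which a gap next to $z$ is deep, and rejects if there are none. Afterwards every proper ancestor of $z$ is always bounded by deep gaps. Moreover, one of two cases holds:*

- *(two-sided) both gaps next to $z$ are always deep;*
- *(one-sided) the parent of $z$ is a Q-node, one link at $z$ is shallow, and the gap on the other side of $z$ is always deep.*

*Proof.* At step 1, either $X=z$, or $X$ is a Q-node that has $z$ as an end child with a shallow link. So a deep gap next to $z$ must bound $X$. This makes every peel, flatten and rejection necessary.

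Suppose we stop at step 1. Each gap bounding $X$ is an outer gap, has a floor adjacent to $X$, or bounds the parent of $X$. By (C), it is deep. This gives the two-sided case if $X=z$ and the one-sided case otherwise. If we stop at step 4, then $z$ has one shallow and one deep link.

In both situations, every proper ancestor of $z$ either is the final $X$ of step 1 or has a deep gap inside it. By (C), it is bounded by deep gaps. ∎

## 4. Proof of Theorem 2

### Births, forks and deaths

A **birth** creates a one-leaf tree. A **fork** at height $t$ replaces the stem by a P-node of floor $t$ whose children are the edges of the fan. The invariants hold, since every order of the fan is realizable and $t$ exceeds all earlier floors.

A **death** deletes the leaf $z$.

- If $z$ is the root, the tree disappears.
- If its parent is a P-node, prepend the insert of its item. The insertion position stores where $z$ stood among the children.
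- If its parent is a Q-node, delete the link at $z$ when $z$ is an end child. Otherwise replace its two links by one with the smaller floor.

Old and new states correspond bijectively. By (C), the merged gap receives the smaller of the two old floors, so (A) holds. A bounding floor can only decrease. If the merged gap is inside a node, then so were both old gaps. Hence (C) holds.

### Joins

Use the notation of Lemma 4, and let $T_i$ be the tree of $C_i$. If a reduction or exposure rejects, report that $G$ is not level planar.

**Step 1.** Reduce each $T_i$ with $S_i$. At each full P-node, group all children. Now only Q-nodes, Π-nodes and leaves occur in and below the row. Contract the row to a leaf $z_i$, keeping a copy for Step 3. Contraction preserves (C).

**Step 2.** For each non-pendant $C_i$ with $i\ge2$, expose $z_i$ in $T_i$ for $\beta_i$. All inner floors of $T_i$ are shallow, so this makes $z_i$ an end child of the root, which is then a Q-node.

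If $r\ge2$, also expose $z_1$ in $T_1$ for $\beta_2$, unless $C_2$ is pendant and some gap between strands of $S_1$ has floor below $\beta_2$. This exception can be read off the row and does not depend on the state.

**Step 3.** Write the program of the fan $S$, as described below.

**Step 4.** Put $T=T_1$ and $z=z_1$. For each non-pendant $C_i$ with $i\ge2$, in increasing order, do the following. Expose $z$ in $T$ for $\beta_i$. Substitute $T_i$ for $z$ and rename $z_i$ to $z$. In the one-sided case, flatten the root of $T_i$ so that $z$ is next to the shallow link.

The substitution preserves (C). The proper ancestors of $z$ in $T$ gain only shallow inner gaps, and by Lemma 6 they are bounded by deep gaps. For each surviving inner node of $T_i$, the only possible change is that a bounding floor $0$ is replaced by a deep floor, while all floors inside it are shallow. Invariant (B) is preserved as before.

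By Lemmas 4 and 6, Steps 1, 2 and 4 keep exactly the states for which valid choices exist. Indeed, Step 1 makes each $S_i$ an interval. Steps 2 and 4 enforce (b). Step 2 supplies a gap for (a) when $i=2$, and for $i\ge3$ no condition is needed. In each remaining state, the word of $T$ is $\bar W_r$.

### The program of an in-fan

Its items are runs of consecutive children of a node. We identify a run of one child with that child, and the run of all children with the node. For each $i$, use $T_i$ as it is after Step 2, with its row $X_1,\dots,X_k$ restored. Write the following instructions, each with a *stamp*.

**(3a)** If $z_i$ is the root or a child of a P-node, then $k=1$. Write insert $X_1$, with stamp $\beta_i$.

**(3b)** Otherwise the row consists of children of a Q-node $Y$. *Cut* the $k+1$ gaps around and between $X_1,\dots,X_k$, one at a time. If the row is at an end of $Y$, begin with the gap that bounds $Y$. Take the links in order of increasing floor.

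- The first cut writes nothing.
- A cut between two earlier cuts divides a run in two. Write the corresponding expand.
- Any other cut delimits a new run on one side of all earlier cuts. Write the push of this run to that side.

Each instruction uses the bit of $Y$, suitably signed, and is stamped with the floor of the link.

**(3c)** For each Π-node in or below the row, write the expand into its children, stamped with its floor. For each Q-node in or below the row, cut its links in order of increasing floor. For each link, write the expand that divides the current run there, stamped with the link's floor. These instructions use the node's variable.

Sort the instructions for all $i$ together by stamp. Equal stamps come from the same tree. Break ties in favour of nodes nearer the root, and within a node by the order of cutting.

**Lemma 7.** *Fix a state that survives Steps 1, 2 and 4. The choices of insertion positions in this program correspond bijectively to the valid choices at the join, and the program outputs the resulting order of $S$.*

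*Proof.* Build $W_r$ by valid choices while a clock runs. At time $\beta_i$ insert $w_i^\circ$. At time $d$ cut the gaps of floor $d$ in the tie-breaking order, cutting all gaps of one P-node or Π-node together.

The gap chosen for $w_i^\circ$ has already been cut, and we regard both its copies as cut. The cuts therefore divide the current word into pieces, each of which is a piece of a single $w_i$. Call a piece *full* if it lies in $S$. The full pieces are consecutive, because $S_{\le i}$ is an interval. We show that the program maintains the list of full pieces.

Inserting a non-pendant word adds one piece that is not full, so the list is unchanged. Inserting a pendant word adds one full piece. For $i\ge2$, the gaps allowed by Lemma 4(a) are exactly the cut gaps next to a strand of $S_{\le i-1}$. There is at least one, since the state survived. If there are $p$ full pieces, there are therefore exactly $p+1$ such gaps, one for each position in the list. This is the insert of (3a).

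By (C) and the tie-breaking rule, the gaps bounding a node are cut before any gap inside it. So full pieces arise and divide exactly as listed in (3b) and (3c). Cutting a full piece is an expand. Suppose a cut separates a full piece from a non-full one. Then a strand outside $S$ lies on that side of the new piece, so no full piece lies beyond it. The new piece is thus at that end of the whole list, as the push prescribes.

It remains to treat (3a) when $z_i$ is a child of a P-node, say of floor $d$. By Step 2, $i=1$. The piece $X_1$ arises at time $d$. If $r\ge2$, then $d<\beta_2$. Otherwise (C) would rule out the exception in Step 2, and exposure would have peeled $z_1$. So the list of full pieces is empty until $X_1$ arises, and inserting $X_1$ into the empty list at time $\beta_1$ has the same effect. ∎

Lemmas 4, 5 and 7 give (A) after the join. After the last event no tree remains and all programs are finished. Replace each class of bits connected by equations by a single bit. Then (A) is the bijection claimed in Theorem 2.

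### Running time

The components met by each join depend only on $G$, and we compute them beforehand. Reject if the graph of events and strands is not planar. Otherwise weight each strand by its upper end and compute a minimum spanning forest, which takes linear time in a planar graph [4]. Its strands of weight below $t$ define the components just before event $t$. Union–find along a forest known in advance takes linear time [9]. One global bucket sort then orders the components at all joins by $\beta$.

Store the trees as in [1]. Children of P-nodes and end children of Q-nodes know their parents, and children of Q-nodes know their links. Give each link its own bit, stating which of its two ends is left, and tie consecutive links by equations. Floors and literals are then available locally. Peeling, flattening, suppressing and substituting take constant time, and grouping $k$ children takes $O(k)$. One graph search at the end resolves the equations.

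Only forks increase the total number of children of P-nodes. A peel lowers it by one, and a group by $k-1$. So all groups and peels cost $O(n)$ and create $O(n)$ nodes. Hence there are $O(n)$ flattens.

In a reduction, each partial node below the top causes a flatten. In an exposure, so does each round except the first and the last. All reductions and exposures therefore cost $O(n)$.

The rows and their subtrees have size $O(|S|)$. To write the instruction for a link we need the nearest earlier cut on each side, and a stack finds these in linear time. One global radix sort orders the instructions of all in-fans. This proves Theorem 2. ∎

## 5. Proof of Theorem 1

In this section, bits connected by equations count as one variable.

### An auxiliary graph

Alongside the sweep we build a graph $H$. It arises from $G$ by subdividing each edge with a *midpoint* and expanding each vertex $v$ into a tree $H_v$. The leaves of $H_v$ include the midpoints of the edges at $v$. The trees $H_v$ partition the edges of $H$. Some vertices of $H$ are *owned* by a variable.

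The vertices built so far for a component are partitioned into *bags*, one for each node of its tree. We maintain the following.

- Exactly one edge joins the bag of a non-root node to the bag of its parent. There are no other edges between bags.
- The bag of a leaf has one *loose* edge, whose other end is not yet built. There are no other loose edges.
- The bag of a P-node contains an unowned vertex, its *hub*. The hub is incident with the edges to the children's bags and with one further edge.
- As long as a node carries a variable, all vertices owned by that variable lie in the node's bag.

Each of the following rules preserves these properties.

**Birth.** A new vertex with a loose edge forms the bag of the leaf.

**Fork.** End the stem's loose edge in a new hub. Add the hub to the stem's bag, which passes to the P-node. Join the hub to one new midpoint for each out-edge. Each midpoint gets a loose edge and forms the bag of its leaf.

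**Group.** Move the edges of the grouped children from the hub to a new neighbour of the hub. This vertex is owned by the new variable and forms the bag of the new node.

**Peel $X$.** Move the edges of all other children to a new neighbour of the hub. This vertex becomes the hub and forms the bag of the P-node. The old hub is now owned by the new bit, and the old bag passes to the new Q-node.

**Flatten.** Unite the two bags.

**Suppress.** If the node is a Q-node, *record* its bag for its variable. In any case, then add the bag to that of the child.

**Death.** Delete the loose edge and add the leaf's bag to that of its parent, if any. If the parent is a P-node, move the edges of the remaining children to a new hub as in a peel. Here both hubs stay in the P-node's bag, and the old one remains unowned.

**Contract a row.** Process the inner nodes $X$ in and below the row bottom-up. End the loose edges of the children of $X$ in one new vertex, which is owned by the variable of $X$ and gets a new loose edge. Add this vertex and the children's bags to the bag of $X$. *Record* this bag for the variable, and regard $X$ as a leaf.

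If the row consists of $k\ge2$ children of $Y$, finally end their loose edges in a new vertex owned by the bit of $Y$, again with a new loose edge. Add this vertex and their bags to the bag of $Y$. A vertex subdividing the new loose edge forms the bag of $z_i$.

**Merge $z$ and $z_i$**, for $i=2,\dots,r$ in the course of Step 4. End their loose edges in a new vertex with a new loose edge.

- If $C_i$ is pendant, this vertex is unowned. Add it and the bag of $z_i$ to the bag of $z$.
- Otherwise the merge accompanies the substitution, and the vertex is owned by the bit of the root $R$ of $T_i$. Add it and the bags of $z$ and $z_i$ to the bag of $R$. A vertex subdividing the new loose edge forms the new bag of $z$.

At each owned vertex, the owner orders all edges but one from left to right, and so prescribes a cyclic order. For a merge this is the rule in Lemma 4(b). Negating a bit reverses the cyclic order at every vertex it owns. A permutation variable owns exactly two vertices, one from a group and one from a contraction. Its values give every cyclic order at either of them.

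By (B), each variable $x$ leaves the trees exactly once, when its node is suppressed or contracted. Let $U_x$ be the set recorded at that moment.

**Lemma 8.** *Any two sets $U_x$ are nested or disjoint. At most two edges of $H$ leave each $U_x$. Two owned vertices have the same owner if and only if they lie in the same sets $U_x$.*

*Proof.* Bags only grow or unite, which gives the first claim.

When a bag is recorded, the edges leaving it are at most one edge to the parent's bag, and one edge that is loose or leads to the only child's bag. Later rules attach or move edges only at hubs and new vertices, and these lie in no previously recorded set. This gives the second claim.

A vertex owned by $x$ stays in the bag of the node carrying $x$ until $U_x$ is recorded. So $U_x$ is the first recorded set containing it. Each later set contains $U_x$ or is disjoint from it. This gives the third claim. ∎

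Now fix the block $B$. For a vertex $v$ of $B$, let $H'_v$ be the smallest subtree of $H_v$ containing the midpoints of the edges of $B$ at $v$.

**Lemma 9.** *Every vertex of degree at least three in $H'_v$ is owned. In every final state, the rotation of $B$ at $v$ is the cyclic order of the leaves around $H'_v$, embedded as the variables prescribe.*

*Proof.* An unowned vertex of degree at least three in $H$ comes from a death below a P-node or from a pendant merge. It has degree three. It is incident with a bridge of $H$, namely the only edge leaving the absorbed bag. Any two edges of $B$ at $v$ lie on a cycle of $B$, which lifts to a cycle of $H$. So $H'_v$ contains no bridge, and the first claim follows.

By construction, $H_v$ follows the assembly of the two fan orders at $v$: by the program for the out-fan, and by the rows and Lemma 4 for the in-fan. It omits only the positions at which dead items and pendant words are inserted. Such a position affects neither the order within the inserted set of edges nor the order of the other edges. The inserted set lies behind a bridge, so it contains all or none of the edges of $B$ at $v$. Hence these positions do not affect the rotation of $B$. ∎

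### The decomposition tree

Let $E_x$ be the set of edges of $B$ whose midpoints lie in $U_x$. If a vertex $v$ is incident with both $E_x$ and $E(B)\setminus E_x$, then $H'_v$ contains an edge leaving $U_x$. So there are at most two such vertices.

Call $x$ *nontrivial* if $E_x$ and its complement both have at least two edges. By biconnectivity, $E_x$ then defines a split. For each of its two poles $v$, exactly one edge of $H'_v$ leaves $U_x$. By Lemma 9, the edges of $E_x$ are consecutive around both poles in every state.

By Lemma 8, the sets $E_x$ are pairwise nested or disjoint. Perform all these splits, each distinct split once, and let $\mathcal T$ be the resulting decomposition tree. By the consecutivity just shown, every state induces a rotation system on each skeleton, and these glue to the rotation system of $B$. They are planar, since each virtual edge can be realized by a path in the subgraph it stands for.

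A *corner* of a node $\nu$ of $\mathcal T$ is obtained as follows. Take three distinct edges at a vertex $v$ of the skeleton of $\nu$. Represent each by an edge of $B$ at $v$ in the subgraph it stands for. The *median* of the corner is the vertex of $H'_v$ where the paths between the three midpoints meet. By Lemma 9 the median is owned, and its owner alone determines the cyclic order of the three skeleton edges.

**Lemma 10.** *The medians of two corners have the same owner if and only if the corners belong to the same node of $\mathcal T$.*

*Proof.* Consider a corner at $v$ with median $m$, and any variable $x$. We first show:

$$m\in U_x\iff\text{at least two of the three representatives lie in }E_x.\tag{$*$}$$

The three paths from $m$ to the midpoints are edge-disjoint. If at most one edge of $H'_v$ leaves $U_x$, then two of the paths stay on the side of $m$, and $(*)$ holds.

If two edges of $H'_v$ leave $U_x$, then no other tree $H'_w$ contains such an edge. So $E_x$ and its complement share at most the vertex $v$. By biconnectivity one of them is empty, and all three midpoints lie on the same side. One of the three paths avoids both leaving edges, so $m$ lies on that side too. This proves $(*)$.

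If $x$ is trivial, one side has at most one edge, so the right-hand side of $(*)$ has the same truth value for all corners.

If $x$ is nontrivial, consider its edge in $\mathcal T$ and a corner of a node $\nu$. The side of the split away from $\nu$ is contained in the subgraph of a single skeleton edge of $\nu$. So it contains at most one representative. Thus $m\in U_x$ exactly when $\nu$ is on the $E_x$ side of this tree edge.

Every edge of $\mathcal T$ comes from a nontrivial variable. So two medians lie in the same sets $U_x$ exactly when their nodes coincide. Now apply Lemma 8. ∎

A cyclic order is determined by its triples. By Lemma 10, the rotation system of each skeleton that has a corner is therefore a function of one variable, and different skeletons have different variables. There are three cases.

- **No corner.** All degrees are two, so the skeleton is a cycle, of type S.
- **A bit.** Negating the bit reverses every corner. The skeleton takes exactly two rotation systems, which are mirror images. It has type R.
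- **A permutation variable.** The variable owns only two vertices of $H$, so the skeleton has at most two vertices of degree at least three. Being biconnected and not a cycle, it consists of at least three internally disjoint paths between two vertices $u$ and $w$. All corners at $u$ have the same median. The representatives at $u$ therefore lie in distinct branches at this median, and all cyclic orders of the paths occur. Planarity determines the order at $w$. Split off each path with at least two edges as a skeleton of type S. What remains has type P.

By Theorem 2, the variables range independently and the final states give exactly the level embeddings of $G$. So this LP-tree represents exactly the restrictions to $B$ of the level-planar rotation systems of $G$.

**Running time.** Building $H$ costs a constant factor more than the sweep. Each node points to its bag, and we log the unions of bags in a forest, so no membership queries are needed. Each edge of $H$ is labelled with the vertex $v$ whose tree $H_v$ contains it. The two edges leaving $U_x$ thus give the poles of a nontrivial $x$.

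One traversal of the log gives the inclusion forest of the sets $E_x$ and their sizes. The sizes identify trivial and repeated splits. Run the programs once to get one rotation system of $B$, and perform the splits bottom-up. At each pole, replace the consecutive edges being split off by a virtual edge. Each split costs time proportional to the skeleton it produces and supplies its reference rotation system. There are $O(n)$ splits, so the total size and time are $O(n)$. This proves Theorem 1. ∎

## 6. Proof of Theorem 3

Compute the programs of Theorem 2. For each fan, undo its program from the last instruction to the first, collecting requirements on the variables.

We maintain an acyclic digraph $D$. Its *live* vertices are the current items, and its other vertices are *dead*. Initially its vertices are the edges of the fan and its arcs are the conditions. We reject if this digraph has a cycle. The invariant is:

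> Given variable values and a list of the current items, the undone instructions can be run so as to obey the conditions if and only if the values meet the collected requirements and the list respects reachability in $D$.

The instructions are undone as follows.

- **insert $x$.** Declare $x$ dead. The invariant holds because every linear extension of a partial order with one element removed can be completed by inserting that element.
- **push $x$.** If another live vertex reaches $x$, require that $x$ be pushed to the right. If $x$ reaches another live vertex, require that it be pushed to the left. Declare $x$ dead.
- **expand $y$ into $x_1,\dots,x_k$.** Let $K$ consist of the $x_j$ and all directed paths between them. If $K$ contains another live vertex, reject, since the $x_j$ cannot be consecutive. Otherwise require that their order respect reachability in $K$, and contract $K$ to the live vertex $y$.

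In the last case $D$ stays acyclic. Another live vertex reaches $y$, or is reached from $y$, exactly if this held for some $x_j$. All other new relations follow by transitivity through $y$. So the invariant is preserved.

Each requirement concerns a single variable. For each variable, glue its graphs $K$ along the corresponding vertices $x_j$, respecting the signs of literals. Express each push requirement as an arc between the two vertices for its bit. The requirements can be met exactly if the glued graph is acyclic, and a topological order gives a value.

Once the values are fixed, the fan orders can be recovered by undoing the contractions while maintaining a topological order of $D$. Equivalently, repeat the pass with the chosen values, as follows. At a push, give priority to placing $x$ on its chosen side. To state this without reference to any data structure: when $x$ is declared dead, a completion exists for every admissible list of the remaining items, by the invariant. We explain below how to find it within the time bound.

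**Finding the graphs $K$.** Each arc is contracted at most once, so the graphs $K$ have total size $O(n+c)$. Start with the original digraph and, for each undone expand, add a directed cycle through one original vertex of each $x_j$. The arcs of $K$ are exactly the original arcs whose ends become strongly connected at that step. Tarjan's algorithm [14] computes the hierarchy of strong components under a given sequence of $m$ arc insertions in $O(m\log n)$ time. Lowest common ancestor queries in this hierarchy assign each arc to its step.

**The tests at pushes.** Keep a copy of $D$ from which we repeatedly delete dead vertices of indegree or outdegree zero. Such a vertex lies on no path between live vertices, now or later. In this copy, another live vertex reaches $x$ exactly if $x$ has an incoming arc, and symmetrically for outgoing arcs. Maintaining the copy with union–find takes $O((n+c)\log n)$ time.

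**Recovering the insertion positions.** Run the programs forwards with the chosen values, reversing the history of the pruned copy. Maintain a topological order of its vertices, live and dead, whose restriction to the live vertices is the program's list. Store it in a balanced search tree.

- A restored vertex had indegree or outdegree zero. Put it first or last accordingly.
- At an insert, the dead vertex $x$ becomes live where it stands. This fixes its position.
- At a push to the left, $x$ has no incoming arc, by the requirement. Move it to the front. A push to the right is symmetric.
- At an expand, replace $y$ by a topological order of $K$ that agrees with the variable.

Each step preserves the topological order, and the total time is $O((n+c)\log n)$. The final order of each fan obeys all its conditions.

Finally, let $G$ have a single source. We translate vertex conditions as in [2]. Fix a spanning tree directed away from the source. For $u$ and $v$ on the same level, the tree paths from their lowest common ancestor $w$ are monotone and meet only in $w$. So $u$ is left of $v$ exactly if the first edges of these paths are in that order in the out-fan of $w$. Each condition is translated in $O(\log n)$ time, and a left-to-right traversal of the tree recovers the orders on the levels. ∎
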